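\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mc}{\mathcal M}
\newcommand{\KM}{\mathcal K_m(Y)}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\diam}{\operatorname{diam}}

\title{\bf A short proof of the sharp finiteness principle\\ for Lipschitz selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ assign to each point of a pseudometric space a compact convex set of dimension at most $m$ in a Banach space $Y$. Fefferman and Shvartsman proved that the existence of a Lipschitz selection of $F$ can be tested on subsets of $2^{\min\{m+1,\dim Y\}}$ points. We give a short self-contained proof of their theorem, which produces the selection by taking weighted barycenters $m$ times. Nagata dimension, Whitney partitions, metric trees and Steiner-type points are not needed.
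\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Basic definitions and the main theorem.}

Throughout, $(\Mc,\rho)$ is a \emph{pseudometric space}: the function $\rho$ obeys the axioms of a metric, except that distinct points may be at distance $0$ or $+\infty$. We fix an integer $m\ge0$ and a real Banach space $(Y,\|\cdot\|)$, with closed balls $B_Y(a,r)$ and closed unit ball $B_Y$. The non-empty compact convex sets in $Y$ whose affine hull has dimension at most $m$ form the family $\KM$.

A \emph{selection} of $F:\Mc\to\KM$ on a set $S\subset\Mc$ is a mapping $f:S\to Y$ with $f(x)\in F(x)$ for all $x\in S$. It is \emph{$\lambda$-Lipschitz} if $\|f(x)-f(y)\|\le\lambda\,\rho(x,y)$ whenever $x,y\in S$ and $\rho(x,y)<\infty$. Put
$$
N(m,Y)=2^{\min\{m+1,\dim Y\}}.
$$

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Fefferman and Shvartsman \cite{FS1,FS2}]\label{MAIN}
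Let $(\Mc,\rho)$ be a pseudometric space and let $F:\Mc\to\KM$. If $F$ has a $1$-Lipschitz selection on each subset of $\Mc$ with at most $N(m,Y)$ points, then $F$ has a $\gamma$-Lipschitz selection on $\Mc$, where $\gamma$ depends only on $m$.
\end{theorem}

The theorem was conjectured by Brudnyi and Shvartsman \cite{BS,S02}. Shvartsman \cite{S02} proved it for $Y=\mathbb R^2$ and showed that $N(m,Y)$ cannot in general be lowered. Fefferman, Israel and Luli \cite{FIL} obtained a finiteness principle for $\Mc=\mathbb R^n$ and finite dimensional $Y$, with constants that also depend on $n$.

The proof in \cite{FS1,FS2} has four stages. The method of \cite{FIL} is first extended to spaces of bounded Nagata dimension, which include metric trees. All trees mapped into $\Mc$ are then used to build a \emph{core} of $F$, that is, a family of compact convex subsets of the $F(x)$ which is Lipschitz in the Hausdorff distance. The Steiner-type point of \cite{S04} turns the core into a selection, and an argument from \cite{S02} lowers the finiteness number to $N(m,Y)$. Later Shvartsman \cite{S22} found a much simpler construction of a core when $m=1$ or $\dim Y=2$. We know of no essentially different proof of the general case.

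\subsection{Main ideas of the proof.}

By compactness, it is enough to treat the case
\begin{equation}\label{FIN}
\Mc\ \text{is a finite set, and}\ \rho(x,y)<\infty\ \text{for all}\ x,y\in\Mc.
\end{equation}
Given $G,H:\Mc\to\KM$, we write $G\prec H$ if
\begin{equation}\label{PREC}
G(x)\subset H(y)+\rho(x,y)B_Y\qquad\text{for all }x,y\in\Mc.
\end{equation}
In particular, $G(x)\subset H(x)$. The next theorem replaces the first three stages described above.

\begin{theorem}\label{CHAIN}
Assume \eqref{FIN}, and let $F_0,\dots,F_{2m+1}:\Mc\to\KM$ satisfy
$$
F_{2m+1}\prec F_{2m}\prec\dots\prec F_0 .
$$
Then $F_0$ has a $\gamma_0$-Lipschitz selection on $\Mc$, where $\gamma_0$ depends only on $m$.
\end{theorem}

To prove it, we select discs instead of points. For $k=1,\dots,m+1$ in turn, we inscribe in each $F_0(x)$ a $k$-dimensional disc, possibly of radius zero, so that the centers $f(x)$ and the radii $r(x)$ satisfy
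\begin{equation}\label{SYS}
\|f(x)-f(y)\|\le A\,[\,\rho(x,y)+r(x)+r(y)\,]\qquad\text{for all }x,y\in\Mc.
\end{equation}
For $k=1$ this is immediate. For $k=m+1$ all radii must vanish, and then $f$ is a Lipschitz selection.

To pass from $k$ to $k+1$, we first make $r$ Lipschitz. We then replace $f(x)$ by the barycenter of an explicit weight \eqref{PHI} on the plane of the disc at $x$. These barycenters are Lipschitz up to an error $e(x)$, which measures how far the convex set sticks out of that plane near the disc. But if it sticks out by $e(x)$, then it contains a $(k+1)$-dimensional disc of radius comparable to $e(x)$, and this disc can be placed near the barycenter. Thus the error is of the kind that \eqref{SYS} allows at the next step. All averaging takes place in planes of dimension at most $m$ in $Y$, so the geometry of $\Mc$ plays no role. The details occupy Sections 2 and 3.

In Section 4 we obtain the chain $F_\ell$ from Helly's theorem. This requires selections on subsets with $(m+2)^{2m+2}$ points, and they are provided by the following result, also proved there.

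\begin{theorem}[Shvartsman \cite{S02}]\label{NPT}
Assume \eqref{FIN}, and let $F$ satisfy the hypothesis of Theorem~\ref{MAIN}. Then $F$ has a $(4^n n!)$-Lipschitz selection on each $n$-point subset of $\Mc$.
\end{theorem}

Several ingredients come from earlier work. The chain of Section 4.1 and its construction are those of \cite[Section 3.1]{FS1}, which follows \cite{FIL}. The proof of Theorem~\ref{NPT} is Shvartsman's (see also \cite[Section 6.3]{FS1}), with his tree replaced by repeated bisection. Our discs play a part similar to that of the ``bases'' of \cite[Section 3.3]{FS1}, and Lemmas \ref{PAR} and \ref{ADD} are relatives of the lemmas there on transporting a basis and adding a vector. The idea of localizing near a preliminary point and then taking a barycenter, one dimension at a time, appears in the construction of the Steiner-type point \cite{S04}. The new elements are the inductive statement \eqref{SYS} and the weight \eqref{PHI}, which make barycenters usable under the one-sided condition \eqref{PREC}.

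Apart from Tychonoff's theorem and the separation theorem, we use two classical facts.

\begin{itemize}
\item \emph{Helly's theorem} \cite{DGK}. Finitely many convex sets in an affine space of dimension at most $d$ have a common point, provided any $d+1$ or fewer of them do.
\item Each $k$-dimensional subspace of $Y$ is the range of a linear projection of norm at most $k$. (Take an Auerbach basis and extend its coordinate functionals by the Hahn--Banach theorem; see \cite{LT}.)
\end{itemize}

\section{Systems of discs.}

In Sections 2 and 3 we assume \eqref{FIN}, and $G,H$ denote mappings from $\Mc$ into $\KM$.

\subsection{Definitions and the case $k=1$.}

For a linear subspace $E\subset Y$ put $B_E=B_Y\cap E$. A \emph{$k$-disc} with center $a\in Y$ and radius $r>0$ is a set $a+rB_E$ with $\dim E=k$. For every $k$, even for $k>\dim Y$, we regard $\{a\}$ as a $k$-disc with center $a$ and radius $0$.

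If $D$ is a $k$-disc with center $a$ and radius $r$, and if $p\in Y$ and $0\le t\le1$, then $(1-t)p+tD$ is a $k$-disc with center $(1-t)p+ta$ and radius $tr$. It lies in every convex set containing $p$ and $D$.

\begin{definition}
Let $k\ge1$ and $A\ge1$. A \emph{$(k,A)$-system} in $G$ is a family of $k$-discs $D_x\subset G(x)$, $x\in\Mc$, whose centers $f(x)$ and radii $r(x)$ satisfy \eqref{SYS}. The system is \emph{regular} if $|r(x)-r(y)|\le\rho(x,y)$ for all $x,y\in\Mc$.
\end{definition}

\begin{lemma}\label{BASE}
If $G\prec H$, then there is a $(1,2)$-system in $H$.
\end{lemma}

\begin{proof}
Let $D_x$ be a longest segment in $H(x)$, with midpoint $f(x)$ and length $2r(x)=\diam H(x)$. Given $x$ and $y$, take any $\xi\in G(x)\subset H(x)$. By \eqref{PREC} there is $\eta\in H(y)$ with $\|\xi-\eta\|\le\rho(x,y)$. Hence $\|f(x)-f(y)\|\le 2r(x)+\rho(x,y)+2r(y)$.
\end{proof}

\subsection{Regularization of the radii.}

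\begin{lemma}\label{REG}
If $G\prec H$ and there is a $(k,A)$-system in $G$, then there is a regular $(k,4A)$-system in $H$.
\end{lemma}

\begin{proof}
Let $D_x$, $f(x)$, $r(x)$ be the given discs, centers and radii. Following McShane \cite{McS}, put
$$
s(x)=\min_{z\in\Mc}\,[\,r(z)+\rho(x,z)\,].
$$
Then $s$ is $1$-Lipschitz and $0\le s\le r$. Let $x^*$ be a point where the minimum is attained. By \eqref{SYS} and the triangle inequality,
\begin{align}
\|f(x)-f(x^*)\|&\le A\,[\,r(x)+s(x)\,]\le 2Ar(x),\label{R1}\\
\|f(x^*)-f(y^*)\|&\le A\,[\,\rho(x,y)+s(x)+s(y)\,].\label{R2}
\end{align}

Since $f(x^*)\in G(x^*)$, there is $p_x\in H(x)$ with $\|p_x-f(x^*)\|\le\rho(x,x^*)\le s(x)$. Choose $t_x\in[0,1]$ with $t_xr(x)=s(x)$. Then $(1-t_x)p_x+t_xD_x$ is a $k$-disc in $H(x)$ of radius $s(x)$. By \eqref{R1}, its center $g(x)$ satisfies
$$
\|g(x)-f(x^*)\|\le s(x)+2At_xr(x)\le 3As(x).
$$
Together with \eqref{R2}, this gives $\|g(x)-g(y)\|\le 4A\,[\,\rho(x,y)+s(x)+s(y)\,]$.
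\end{proof}

\section{The Main Lemma.}

\subsection{Statement and setup.}

\begin{mainlemma}\label{ML}
Let $1\le k\le m$. If $G\prec H$ and there is a regular $(k,A)$-system in $G$, then there is a $(k+1,A')$-system in $H$, where $A'$ depends only on $A$ and $m$.
\end{mainlemma}

Let $D_x$, $f(x)$, $r(x)$ be the discs, centers and radii of the given system. The letters $c,C$ stand for positive constants which depend only on $A$ and $m$ and may change from line to line. We set
$$
\ve=\frac1{16m},\qquad \tau=\frac1{80mA}.
$$

By \eqref{SYS} and regularity,
\begin{equation}\label{FF}
\|f(x)-f(y)\|\le 2A\,[\,\rho(x,y)+r(x)\,]\qquad\text{for all }x,y\in\Mc.
\end{equation}
We will use only the part
$$
K_x=H(x)\cap B_Y(f(x),5Ar(x))
$$
of $H(x)$. It is a compact convex set containing $D_x$. If $\rho(x,y)\le\ve r(x)$, then
\begin{equation}\label{NEAR}
\tfrac12r(x)\le r(y)\le\tfrac32r(x),\qquad
\|f(x)-f(y)\|\le 3Ar(x),\qquad
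D_y\subset K_x+\rho(x,y)B_Y.
\end{equation}
The first two statements follow from regularity and \eqref{FF}. For the third, each point of $D_y\subset G(y)$ is within $\rho(x,y)$ of some $\xi\in H(x)$, and
$$
\|\xi-f(x)\|\le\rho(x,y)+r(y)+3Ar(x)\le 5Ar(x).
$$

When $r(x)>0$, let $P_x$ be the affine hull of $D_x$, and fix an $m$-Lipschitz affine projection $\pi_x$ of $Y$ onto $P_x$. Define
$$
e(x)=\max_{\xi\in K_x}\|\xi-\pi_x\xi\|.
$$
When $r(x)=0$, put $e(x)=0$. The mapping $\xi\mapsto\xi-\pi_x\xi$ is $2m$-Lipschitz and vanishes at $f(x)$, so
\begin{equation}\label{EB}
e(x)\le 10mA\,r(x).
\end{equation}

When $e(x)$ is small, the discs at nearby points are almost parallel to $D_x$.

\begin{lemma}\label{PAR}
Suppose that $r=r(x)>0$, $e(x)\le\ve r$ and $\rho(x,y)\le\ve r$. Put $\delta=\rho(x,y)+e(x)$. Then $\pi_x$ maps $P_y$ bijectively onto $P_x$, with a $2$-Lipschitz inverse, and
\begin{equation}\label{MOVE}
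\|\eta-\pi_x\eta\|\le 2m\delta\,\bigl(1+2\|\eta-f(y)\|/r\bigr)\qquad\text{for all }\eta\in P_y.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{NEAR}, $r(y)\ge r/2>0$, and the affine mapping $R(\eta)=\eta-\pi_x\eta$ satisfies
$$
\|R(\eta)\|\le e(x)+2m\rho(x,y)\le 2m\delta\qquad\text{for }\eta\in D_y.
$$
Comparing its values at opposite points of $D_y$, we see that its Lipschitz constant on $P_y$ is at most $2m\delta/r(y)\le 4m\delta/r$. This proves \eqref{MOVE}. Moreover $4m\delta/r\le 8m\ve=\frac12$, so $\|\pi_x\eta-\pi_x\eta'\|\ge\frac12\|\eta-\eta'\|$ for $\eta,\eta'\in P_y$. Since $P_x$ and $P_y$ both have dimension $k$, the lemma follows.
\end{proof}

\subsection{Weighted barycenters.}

For $x\in\Mc$ and $\xi\in Y$ we define
\begin{equation}\label{PHI}
\vf_x(\xi)=\max\Bigl\{0,\ \ve r(x)-\min_{z\in\Mc}\bigl[\,\rho(x,z)+\|\xi-f(z)\|\,\bigr]\Bigr\}.
\end{equation}
The minimum is the distance from $(x,\xi)$ to the graph of $f$ in $\Mc\times Y$. It is therefore $1$-Lipschitz in each variable, however irregular $f$ may be. The weights have three properties:

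\begin{itemize}
\item[(W1)] $|\vf_x(\xi)-\vf_y(\eta)|\le 2\rho(x,y)+\|\xi-\eta\|$;
\item[(W2)] $\vf_x(\xi)\ge\ve r(x)-\|\xi-f(x)\|$;
\item[(W3)] $\vf_x=0$ outside $B_Y(f(x),4Ar(x))$.
\end{itemize}

Indeed, (W1) holds because $r$ is also $1$-Lipschitz, and (W2) follows by taking $z=x$. If $\vf_x(\xi)>0$, then
\begin{equation}\label{WIT}
\rho(x,z)+\|\xi-f(z)\|<\ve r(x)\qquad\text{for some }z\in\Mc,
\end{equation}
and \eqref{NEAR} with $y=z$ gives (W3).

When $r(x)>0$, let $b(x)\in P_x$ be the barycenter
$$
b(x)=\int_{P_x}\xi\,\vf_x(\xi)\,d\xi\Big/\int_{P_x}\vf_x(\xi)\,d\xi .
$$
Here $d\xi$ is Lebesgue measure on $P_x$, whose normalization does not matter. The denominator is positive and finite by (W2) and (W3). When $r(x)=0$, put $b(x)=f(x)$. In both cases
\begin{equation}\label{BF}
\|b(x)-f(x)\|\le 4Ar(x).
\end{equation}

\begin{lemma}\label{BAR}
For all $x,y\in\Mc$ we have $\|b(x)-b(y)\|\le C\,[\,\rho(x,y)+e(x)\,]$.
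\end{lemma}

\begin{proof}
Write $r=r(x)$ and $\delta=\rho(x,y)+e(x)$.

\emph{Case 1: $\delta\ge\ve r$.} By \eqref{FF}, \eqref{BF} and regularity,
$$
\|b(x)-b(y)\|\le 10A\,[\,\rho(x,y)+r\,]\le C\delta.
$$

\emph{Case 2: $\delta<\ve r$.} Now $r>0$, and both \eqref{NEAR} and Lemma~\ref{PAR} apply. We compare two weights on $P_y$, namely $\vf_y$ and $\psi=\vf_x\circ\pi_x$. Both vanish outside
$$
U=P_y\cap B_Y(f(y),14mAr).
$$
For $\vf_y$ this follows from (W3), as $r(y)\le\frac32r$. If $\psi(\eta)>0$, then Lemma~\ref{PAR}, (W3) and \eqref{NEAR} give
$$
\|\eta-f(y)\|\le 2\|\pi_x\eta-\pi_xf(y)\|
\le 2\|\pi_x\eta-f(x)\|+2m\|f(x)-f(y)\|\le 14mAr.
$$
By \eqref{MOVE} and (W1),
\begin{equation}\label{ONU}
\|\eta-\pi_x\eta\|\le C\delta\quad\text{and}\quad|\vf_y(\eta)-\psi(\eta)|\le C\delta\qquad\text{for }\eta\in U.
\end{equation}

Normalize Lebesgue measure on $P_y$ so that $U$ has measure $1$. By (W2), $\vf_y\ge\ve r/4$ on $P_y\cap B_Y(f(y),\ve r/4)$, a set of measure $(\ve/(56mA))^k$. Thus $\int_U\vf_y\ge cr$.

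Let $\beta\in U$ be the barycenter of $\psi$, so that $\int_U(\eta-\beta)\psi(\eta)\,d\eta=0$. Then
$$
(b(y)-\beta)\int_U\vf_y(\eta)\,d\eta=\int_U(\eta-\beta)\,[\,\vf_y(\eta)-\psi(\eta)\,]\,d\eta .
$$
By \eqref{ONU} the right-hand side has norm at most $Cr\delta$, and therefore $\|b(y)-\beta\|\le C\delta$.

Finally, the affine bijection $\pi_x:P_y\to P_x$ carries Lebesgue measure to a multiple of Lebesgue measure. Hence $\pi_x\beta=b(x)$, and \eqref{ONU} gives $\|\beta-b(x)\|\le C\delta$.
\end{proof}

\subsection{Discs of dimension $k+1$.}

In this subsection we fix $x\in\Mc$ with $r(x)>0$, and abbreviate $r(x)$, $e(x)$, $b(x)$, $K_x$, $\pi_x$ to $r$, $e$, $b$, $K$, $\pi$. After a translation of $Y$ we may assume that $f(x)=0$. Then $E=P_x$ is a linear subspace, $\pi$ is linear, and
$$
rB_E\subset K\subset 5Ar\,B_Y.
$$

\begin{lemma}\label{ADD}
$K$ contains a $(k+1)$-disc of radius $\tau e$.
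\end{lemma}

\begin{proof}
We may assume that $e>0$. Choose $v\in K$ with $\|v-\pi v\|=e$; then $v\notin E$. Let $w=u+tv$, where $u\in E$ and $t\in\mathbb R$, and suppose that $\|w\|\le\tau e$. It suffices to show that $\frac12v+w\in K$.

We have $|t|\,e=\|w-\pi w\|\le 2m\tau e$, so $|t|\le 2m\tau\le\frac14$. By \eqref{EB},
$$
\|u\|\le\tau e+|t|\,\|v\|\le 20mA\tau r=r/4\le(\tfrac12-t)\,r.
$$
Consequently $\frac12v+w\in(\frac12+t)\,v+(\frac12-t)\,rB_E\subset K$.
\end{proof}

To move this disc close to $b$, we need some room around $b$.

\begin{lemma}\label{DEEP}
If $e\le\ve r$, then $b+\frac r8B_E\subset\pi(K)$.
\end{lemma}

\begin{proof}
Let $\xi\in E$ satisfy $\vf_x(\xi)>0$, and take $z$ as in \eqref{WIT}. By Lemma~\ref{PAR} and \eqref{NEAR}, both with $y=z$,
$$
\pi f(z)+\tfrac r4B_E\subset\pi(D_z)\subset\pi(K)+m\rho(x,z)B_E.
$$
Also $\|\xi-\pi f(z)\|\le m\|\xi-f(z)\|$. Since $m\ve=\frac1{16}$, it follows from \eqref{WIT} that
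$$
\xi+\tfrac r4B_E\subset\pi(K)+\tfrac r{16}B_E.
$$
We now cancel the smaller ball, as in \cite{R}. For each linear functional $\theta$ of norm $1$ on $E$, the last inclusion implies
$$
\theta(\xi)+\tfrac r8\le\max_{\pi(K)}\theta .
$$
Averaging over $\xi$ with the weight $\vf_x$, we obtain the same inequality with $b$ in place of $\xi$. As $\pi(K)$ is compact and convex, the separation theorem completes the proof.
\end{proof}

\begin{lemma}\label{NEW}
$K$ contains a $(k+1)$-disc of radius at least $\frac12\tau^2e$ whose center is within $Ce$ of $b$.
\end{lemma}

\begin{proof}
Let $Q$ be the disc from Lemma~\ref{ADD}, and let $q\in K$ be its center. By \eqref{BF}, $\|b-q\|\le 9Ar$. So if $e>\ve r$, the disc $Q$ itself will do.

Suppose that $e\le\ve r$. Since $\tau\|b-\pi q\|\le 9mA\tau r\le r/8$, Lemma~\ref{DEEP} provides $p\in K$ with
$$
\pi p=b+\tau(b-\pi q).
$$
The $(k+1)$-disc $(p+\tau Q)/(1+\tau)$ lies in $K$ and has radius $\tau^2e/(1+\tau)$. Its center $q'=(p+\tau q)/(1+\tau)$ belongs to $K$ and satisfies $\pi q'=b$. Hence $\|q'-b\|\le e$, by the definition of $e$.
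\end{proof}

\subsection{Proofs of the Main Lemma and of Theorem \ref{CHAIN}.}

\begin{proof}[Proof of the Main Lemma \ref{ML}]
For every $x\in\Mc$ there is a $(k+1)$-disc in $H(x)$ whose center $g(x)$ and radius $s(x)$ satisfy
$$
\|g(x)-b(x)\|\le Ce(x),\qquad e(x)\le Cs(x).
$$
If $r(x)>0$ this is Lemma~\ref{NEW}, and if $r(x)=0$ we take the disc $\{f(x)\}$. By Lemma~\ref{BAR},
\[
\|g(x)-g(y)\|\le C\,[\,\rho(x,y)+e(x)+e(y)\,]\le A'\,[\,\rho(x,y)+s(x)+s(y)\,].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{CHAIN}]
Lemma~\ref{BASE} gives a $(1,2)$-system in $F_{2m}$. An application of Lemma~\ref{REG} followed by the Main Lemma raises the dimension of the discs by one and lowers the index of $F_\ell$ by two. After $m$ such steps we have an $(m+1,\gamma_0)$-system in $F_0$, with $\gamma_0$ depending only on $m$.

Since $\dim F_0(x)\le m$, all the discs of this system have radius zero. By \eqref{SYS}, their centers form a $\gamma_0$-Lipschitz selection of $F_0$.
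\end{proof}

\section{Helly's theorem and the proof of the finiteness principle.}

\subsection{Construction of the chain.}

\begin{lemma}\label{GAM}
Assume \eqref{FIN}. Suppose that $F:\Mc\to\KM$ has a $1$-Lipschitz selection on each subset with at most $(m+2)^{2m+2}$ points. Then there are $F_0,\dots,F_{2m+1}:\Mc\to\KM$ with $F_{2m+1}\prec\dots\prec F_0=F$.
\end{lemma}

\begin{proof}
For $y\in S\subset\Mc$, let $\Gamma(y,S)$ be the set of values at $y$ of all $1$-Lipschitz selections of $F$ on $S$. These selections form a compact convex subset of $\prod_{z\in S}F(z)$, so $\Gamma(y,S)$ is a compact convex subset of $F(y)$. For $0\le\ell\le 2m+1$ put
$$
F_\ell(y)=\bigcap\,\bigl\{\Gamma(y,S):\ y\in S\subset\Mc,\ \#S\le(m+2)^\ell\bigr\}.
$$
Then $F_0=F$. Consider any $m+1$ of the sets in this intersection, say $\Gamma(y,S_1),\dots,\Gamma(y,S_{m+1})$, and any $x\in\Mc$. The set
$$
S'=\{x\}\cup S_1\cup\dots\cup S_{m+1}
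$$
has at most $(m+2)^{\ell+1}$ points. Hence $F$ has a $1$-Lipschitz selection $h$ on $S'$, and $h(y)$ lies in every $\Gamma(y,S_i)$. By Helly's theorem in the affine hull of $F(y)$, the set $F_\ell(y)$ is non-empty.

Now let $\ell\le 2m$ and $\xi\in F_{\ell+1}(x)$. Then $\xi\in\Gamma(x,S')$, so we may choose $h$ with $h(x)=\xi$. In that case $h(y)$ also lies in $B_Y(\xi,\rho(x,y))$. Helly's theorem, applied to the sets $\Gamma(y,S)\cap B_Y(\xi,\rho(x,y))$, shows that this ball meets $F_\ell(y)$. Thus $F_{\ell+1}\prec F_\ell$.
\end{proof}

\subsection{Passage to the sharp finiteness number.}

\begin{lemma}\label{SPLIT}
Assume \eqref{FIN}, and let $S\subset\Mc$ have $n\ge2$ points. Then $S$ can be partitioned into non-empty sets $\{x_0\},S_1,\dots,S_J$ so that $2^J\ge n$ and
\begin{equation}\label{STAR}
\rho(x,x_0)+\rho(x_0,y)\le 2n\,\rho(x,y)\qquad\text{for }x\in S_i,\ y\in S_j,\ i\ne j.
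\end{equation}
\end{lemma}

\begin{proof}
Any $T\subset S$ with at least two points splits into two non-empty parts at distance at least $(\diam T)/n$ from each other. To see this, list the points of $T$ in order of their distance from an endpoint of a diameter. These distances go from $0$ to $\diam T$ in fewer than $n$ steps, and we cut the list at a largest step.

Start with $T_0=S$. As long as $T_{i-1}$ has at least two points, split it in this way into $T_i$ and $S_i$, with $\#T_i\ge\#S_i$. The process ends at a singleton $T_J=\{x_0\}$, and $n\le 2^J$ because $\#T_{i-1}\le 2\,\#T_i$.

If $x\in S_i$ and $y\in S_j$ with $i<j$, then $y\in T_i$, so $\diam T_{i-1}\le n\rho(x,y)$. Since $x,y,x_0\in T_{i-1}$, this gives \eqref{STAR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NPT}]
We use induction on $n$. For $n\le N(m,Y)$ the hypothesis suffices. Let $\#S=n>N(m,Y)$, and assume that $F$ has a $\lambda$-Lipschitz selection on each proper subset of $S$, where $\lambda=4^{n-1}(n-1)!$.

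Take the partition of Lemma~\ref{SPLIT}. Put $V_0=F(x_0)$. For $1\le i\le J$, let $V_i$ be the set of values $h(x_0)$ of all $2\lambda$-Lipschitz mappings $h:S_i\cup\{x_0\}\to Y$ such that $h(x)\in F(x)$ for $x\in S_i$. The sets $V_0,\dots,V_J$ are convex. We claim that if any one of them is omitted, the remaining $J$ have a common point.

If $V_i$ with $i\ge1$ is omitted, take the value at $x_0$ of a $\lambda$-Lipschitz selection on $S\setminus S_i$. If $V_0$ is omitted, take a $\lambda$-Lipschitz selection $h$ on $S\setminus\{x_0\}$ and set $h(x_0)=h(x_1)$, where $x_1$ is a point of $S\setminus\{x_0\}$ nearest to $x_0$. Since $\rho(x_1,x)\le 2\rho(x_0,x)$ for $x\in S\setminus\{x_0\}$, the extended mapping is $2\lambda$-Lipschitz. So $h(x_0)\in V_1\cap\dots\cap V_J$, and the claim is proved.

As $2^J>N(m,Y)$, we have $J\ge\dim Y+1$ or $J\ge m+2$. In the first case we apply Helly's theorem to $V_0,\dots,V_J$ in $Y$. In the second we apply it to $V_0\cap V_1,\dots,V_0\cap V_J$ in the affine hull of $F(x_0)$. Either way we find a point $\xi\in V_0\cap\dots\cap V_J$.

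For each $i\ge1$ choose a mapping as in the definition of $V_i$, with value $\xi$ at $x_0$. Together these mappings form a selection of $F$ on $S$. By \eqref{STAR} it is $4n\lambda$-Lipschitz, and $4n\lambda=4^nn!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Put $n=(m+2)^{2m+2}$, $\lambda=4^nn!$ and $\gamma=\gamma_0\lambda$.

Assume first that \eqref{FIN} holds. By Theorem~\ref{NPT}, the hypothesis of Lemma~\ref{GAM} is satisfied on $(\Mc,\lambda\rho)$. That lemma and Theorem~\ref{CHAIN}, both applied to this space, give a selection of $F$ which is $\gamma$-Lipschitz with respect to $\rho$.

If $\Mc$ is finite but $\rho$ takes the value $+\infty$, we apply this separately to each class of the equivalence relation $\rho(x,y)<\infty$.

Finally, let $\Mc$ be arbitrary. By Tychonoff's theorem, the space $\prod_{x\in\Mc}F(x)$ of all selections is compact. For each finite $S\subset\Mc$, the selections that are $\gamma$-Lipschitz on $S$ form a closed subset, which we have just shown to be non-empty. A finite union of finite sets is finite, so these closed subsets have the finite intersection property. Any point common to all of them is a $\gamma$-Lipschitz selection on $\Mc$.
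\end{proof}

\section{Further consequences and comments.}

The last two paragraphs of the preceding proof apply equally to Theorem~\ref{CHAIN}. That theorem therefore holds on every pseudometric space, with \eqref{PREC} required only when $\rho(x,y)<\infty$.

\subsection{Arbitrary convex sets on finite spaces.}

It is shown in \cite[Section 6]{FS1} that, for finite $\Mc$, Theorem~\ref{MAIN} remains true for convex sets $F(x)$ of dimension at most $m$ which need not be closed or bounded. This follows directly from the compact case. Fix a $1$-Lipschitz selection $f_S$ on each $S$ with $\#S\le N(m,Y)$, and replace $F(x)$ by the convex hull of the finitely many points $f_S(x)$ with $S\ni x$. The new sets are compact subsets of the old ones and still satisfy the hypothesis.

\subsection{Steiner-type points.}

Let $\Mc=\KM$ with the Hausdorff distance, and let $F(K)=K$. Then $F\prec F$, so Theorem~\ref{CHAIN} applies with every $F_\ell$ equal to $F$. We obtain a mapping that chooses a point in each $K\in\KM$ and is $\gamma_0$-Lipschitz in the Hausdorff distance. The existence of such a mapping is the result of \cite{S04} on which \cite{FS1,FS2} rely. Here it is a by-product.

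\subsection{Balanced refinements.}

Let $(\Mc,\rho)$ be a metric space, let $F:\Mc\to\KM$, and let $\lambda>0$. Shvartsman \cite{S22} studies the \emph{balanced refinements}
$$
F^{[0]}=F,\qquad F^{[\ell+1]}(x)=\bigcap_{y\in\Mc}\bigl[F^{[\ell]}(y)+\lambda\rho(x,y)B_Y\bigr].
$$
A $\lambda$-Lipschitz selection of $F$ is a selection of each $F^{[\ell]}$. Theorem~\ref{CHAIN}, applied to $(\Mc,\lambda\rho)$, gives a converse: \emph{if $F^{[2m+1]}(x)\ne\emptyset$ for all $x\in\Mc$, then $F$ has a $\gamma_0\lambda$-Lipschitz selection.}

It is conjectured in \cite{S22} that, under the hypothesis of Theorem~\ref{MAIN} and with a suitable $\lambda$ at each step, the refinement of order $\min\{m+1,\dim Y\}$ is a core of $F$. Our argument neither uses nor settles that conjecture.

\end{document}
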